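\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}^+}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\HFred}{HF_{\mathrm{red}}}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}

\title{Cosmetic surgeries and the mod $2$ grading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Wu proved that if two different surgeries on a nontrivial knot
$K\subset S^3$ give the same oriented manifold, then the slopes are $\pm p/q$
with $q^2\equiv-1\pmod p$, and $\tau(K)=0$. We give a short proof. The main
point is that when $\Delta_K''(1)=0$, the larger of the even and odd parts of
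$\HFred(S^3_{p/q}(K))$ has dimension $|q|$ times a positive constant.
\end{abstract}

\section{Introduction}

For a knot $K\subset S^3$ and a slope $r\in\mathbb Q\cup\{\infty\}$, let
$S^3_r(K)$ be the oriented manifold produced by $r$--surgery on $K$. We write
$\cong$ for orientation preserving homeomorphism. Surgeries along distinct
slopes $r_1,r_2$ are {\it purely cosmetic} when $S^3_{r_1}(K)\cong S^3_{r_2}(K)$,
and {\it chirally cosmetic} when $S^3_{r_1}(K)\cong -S^3_{r_2}(K)$. The mirror
$\overline K$ satisfies $S^3_{-r}(K)\cong-S^3_r(\overline K)$, so every
amphicheiral knot has surgeries of the second kind. The first kind is the
subject of a conjecture of Gordon \cite[Conjecture~6.1]{GordonICM}, which for
knots in $S^3$ takes the following form.

\begin{conj}\label{conj:Cosmetic}
No nontrivial knot in $S^3$ has purely cosmetic surgeries.
\end{conj}

Gordon and Luecke \cite{GL} excluded the slope $\infty$. Boyer and Lines
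\cite{BL} showed that the symmetrized Alexander polynomial of a counterexample
satisfies $\Delta_K''(1)=0$. Work of Ozsv\'ath and Szab\'o \cite{OSzRatSurg},
completed by Wu \cite{Wu}, excluded two slopes of the same sign. Ni and Wu
\cite{NW} then proved the theorem below, on which the later reductions are
built. Hanselman \cite{Han} narrowed the slopes to $\pm2$ and $\pm1/q$, and
Daemi, Lidman and Miller Eismeier \cite{DLME} removed $\pm1/q$. A recent
preprint \cite{OpenAI} starts from this reduction and announces the remaining
case of Conjecture~\ref{conj:Cosmetic}.

Our purpose is to give a short proof of Ni and Wu's theorem.

\begin{thm}[{\cite[Theorem~1.2]{NW}}]\label{thm:Main}
Let $K\subset S^3$ be a nontrivial knot with $S^3_{r_1}(K)\cong S^3_{r_2}(K)$
for distinct $r_1,r_2\in\mathbb Q\cup\{\infty\}$. Then

(a) $r_1=-r_2$;

(b) $q^2\equiv-1\pmod p$, where $r_1=p/q$ in lowest terms;

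(c) the concordance invariant $\tau(K)$ of \cite{OSz4Genus,RasThesis} is zero.
\end{thm}

For a rational homology sphere $Y$, let $e(Y)$ and $o(Y)$ be the dimensions of
the even and odd parts of the reduced Heegaard Floer homology $\HFred(Y)$,
summed over all $\Spinc$ structures. Reversing the orientation exchanges these
two numbers. All the Floer theory in our proof goes into the next statement.

\begin{prop}\label{prop:Count}
To each nontrivial knot $K\subset S^3$ with $\Delta_K''(1)=0$ one can assign a
positive integer $N(K)=N(\overline K)$ such that, for all coprime $p,q>0$,
$$e(S^3_{p/q}(K))\le o(S^3_{p/q}(K))=q\,N(K).$$
If the inequality is an equality for some such $p,q$, then $\tau(K)\le0$.
\end{prop}

It follows that $\max\{e,o\}=|q|\,N(K)$ for slopes of either sign, so the
manifold determines $|q|$. With Boyer and Lines' result this gives (a) at once,
and the equality case gives (c).

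\begin{rem}
The proof in \cite{NW} begins by quoting Wu's theorem, which rests on the rank
formula for $\widehat{HF}$ of surgeries and on the structure of knots with
$L$--space surgeries. For slopes of opposite signs, it establishes a surgery
formula for the correction terms and combines it with Rustamov's formula for the
Casson--Walker invariant \cite{Rustamov}. This shows that the invariant $\nu$
vanishes for $K$ and $\overline K$, and (a) is then obtained from
\cite[Proposition~9.9]{OSzRatSurg}. We need none of these steps, and no absolute
$\mathbb Q$--gradings on the surgeries. The substantial results that we quote are
the rational surgery formula, genus detection, and two formulas of Boyer and
Lines. The original proof depends on all of them as well.
\end{rem}

\begin{rem}
Several ideas are borrowed. The inequality $e\le o$ and the device of applying it
to both $K$ and $\overline K$ appear in \cite[Proposition~3.11]{NW}, where the
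inequality comes from correction terms. The recursion in Lemma~\ref{lem:SES} and
the final step towards $\tau$ adapt \cite[Lemma~2.8, Proposition~4.1]{NW}, and
(b) comes from a vanishing Dedekind sum, as it does there. The numbers $e$ and
$o$ could also be extracted from the full computations of $HF^+(S^3_{p/q}(K))$
by Ni--Zhang \cite{NZ} and Gainullin \cite{Gai}, which extend those of
\cite{NW}. Both \cite{NW} and \cite{Gai} rule out purely cosmetic surgeries when
$\HFred$ lies in a single parity. What we add is the observation that
$\max\{e,o\}$ determines $|q|$, and a direct count of $e$ and $o$.
\end{rem}

Section~\ref{sect:Count} contains the proof of Proposition~\ref{prop:Count}.
Section~\ref{sect:BL} recalls the argument of Boyer and Lines, and
Section~\ref{sect:Main} puts the two together.

\section{Rational surgeries and the mod $2$ grading}\label{sect:Count}

\subsection{Floer homology and the surgery formula}

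This subsection lists the standard facts that we use. Coefficients are in
$\F=\Z/2\Z$, although the argument is the same over any field. Let
$\T=\F[U,U^{-1}]/U\F[U]$, graded so that $U^{-n}$ has degree $2n$.

For a rational homology sphere $Y$, let $HF^+(Y)$ be the sum over all $\Spinc$
structures. Its submodule $T=U^nHF^+(Y)$, $n\gg0$, consists of one copy of $\T$
in each $\Spinc$ structure, and $\HFred(Y)=HF^+(Y)/T$. The mod $2$ grading is
normalized so that $T$ is even. By \cite[Proposition~2.5]{OSzAnn2}, $\HFred(-Y)$
is dual, with the same parities, to the torsion submodule of $HF^-(Y)$. The
connecting homomorphism, which has odd degree, identifies $\HFred(Y)$ with this
submodule. Thus
\begin{equation}\label{eq:Dual}
e(-Y)=o(Y),\qquad o(-Y)=e(Y).
\end{equation}

Let $C=CFK^\infty(S^3,K)$, with its Maslov grading and its two filtrations $i,j$
\cite{OSzKnot,RasThesis}. We write $C\{S\}$ for the subquotient complex
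belonging to a region $S$ of the $(i,j)$--plane, and $H\{S\}$ for its homology.

\begin{itemize}
\item[(K1)] $C$ is finitely generated over $\F[U,U^{-1}]$, and $U$ has degree
$-2$ and translates the plane by $(-1,-1)$. Moreover $H\{i\ge0\}=HF^+(S^3)=\T$,
and $H_*(C)\to H\{i\ge0\}$ is onto.
\item[(K2)] Exchanging $i$ and $j$ preserves the graded filtered homotopy type of
$C$. The complex of $\overline K$ is equivalent to the dual of $C$, with the
grading and both filtrations negated \cite[Section~3]{OSzKnot}.
\item[(K3)] The homology at a single point $(i,j)$ is $\HFK(K,j-i)$, up to an even
grading shift. The Euler characteristic $c_m$ of $\HFK(K,m)$ is the coefficient
of $t^m$ in $\Delta_K(t)$. The largest $m$ with $\HFK(K,m)\ne0$ is the genus $g$
of $K$ \cite[Theorem~1.2]{OSzGenus}.
\item[(K4)] $\tau(K)$ is the least $m$ for which $H\{i=0,\,j\le m\}\to H\{i=0\}$
is nonzero, and $\tau(\overline K)=-\tau(K)$ \cite{OSz4Genus}.
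\end{itemize}

Put $A_k=H\{i\ge0\text{ or }j\ge k\}$. The two projections induce
$U$--equivariant maps
$$v_k\colon A_k\to H\{i\ge0\}=\T,\qquad h_k\colon A_k\to H\{j\ge k\}\cong\T$$
of degrees $0$ and $-2k$. We omit the subscript when the domain is clear. For
coprime $p,q>0$, define
$$D\colon\mathbb A=\bigoplus_{n\in\Z}A_{\lfloor n/q\rfloor}\longrightarrow
\mathbb B=\bigoplus_{n\in\Z}\T,\qquad (Da)_n=v(a_n)+h(a_{n-p}).$$

\begin{thm}[{Ozsv\'ath--Szab\'o \cite[Theorem~1.1]{OSzRatSurg}}]\label{thm:MC}
The $\F[U]$--module $HF^+(S^3_{p/q}(K))$ is the homology of the mapping cone of a
chain map that induces $D$ on homology. The residues of $n$ modulo $p$ correspond
to the $\Spinc$ structures, and in each of them the identification respects
relative gradings.
\end{thm}

See also \cite[Section~2]{Gai} for the statement with the module structure. If
$D$ is onto, then $HF^+(S^3_{p/q}(K))\cong\ker D$. Since $v$ and $h$ have even
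degree, the Maslov parity on $\ker D$ is then the mod $2$ grading, up to a
possible shift in each $\Spinc$ structure.

\subsection{The homology of a quadrant}

For $k\ge0$ let $Q_k=H\{i<0,\,j\ge k\}$, which is finite dimensional by (K1).
Every point of this quadrant has $j-i>k$, so $Q_k=0$ for $k\ge g$ by (K3). Hence
$$Q(K)=\bigoplus_{k\in\Z}Q_{|k|}$$
is a finite dimensional vector space, which we grade mod $2$.

\begin{lem}\label{lem:Q}
The groups $Q_k$ have the following properties.

(1) For $k\ge0$, the maps $v_k$ and $h_{-k}$ are onto, and their kernels are
isomorphic to $Q_k$ as mod $2$ graded vector spaces.

(2) $\dim Q(\overline K)=\dim Q(K)$.

(3) $Q(K)\ne0$ if $K$ is nontrivial.

(4) $\chi(Q(K))=\frac12\Delta_K''(1)$.
\end{lem}

\begin{proof}
(1) The surjection $H_*(C)\to H\{i\ge0\}$ factors through $v_k$, so $v_k$ is onto.
The long exact sequence of
$$0\to C\{i<0,\,j\ge k\}\to C\{i\ge0\text{ or }j\ge k\}\to C\{i\ge0\}\to0$$
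then identifies its kernel with $Q_k$. Exchanging $i$ with $j$ and translating by
$(-k,-k)$ turns the projection defining $v_k$ into the one defining $h_{-k}$.

(2) By (K2), $Q_k(\overline K)$ is dual to $H\{i>0,\,j\le-k\}$. Translation by
$(k-1,k-1)$ carries this region to $\{i\ge k,\,j<0\}$, and exchanging $i$ with $j$
gives the quadrant of $Q_k(K)$.

(3) We have $g\ge1$, and $(-1,g-1)$ is the only point of $\{i<0,\,j\ge g-1\}$ with
$j-i\le g$. So $Q_{g-1}\cong\HFK(K,g)\ne0$, as in \cite[Section~4]{OSzKnot}.

(4) The line $j-i=m$ meets $\{i<0,\,j\ge|k|\}$ in $\max\{m-|k|,0\}$ lattice points.
Using $c_m=c_{-m}$, we get
\[
\chi(Q(K))=\sum_{m>0}c_m\sum_{|k|<m}(m-|k|)=\sum_{m>0}m^2c_m
=\tfrac12\Delta_K''(1).\qedhere
\]
\end{proof}

\subsection{Counting even and odd classes}

The next lemma has the shape of a surgery exact triangle; compare
\cite[Section~9]{OSzAnn2} and \cite{Nahm}. We prove it by adding $p$ equations to
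the system $Da=b$, which makes the system triangular.

\begin{lem}\label{lem:SES}
Let $p,q>0$ be coprime, and define $\pi\colon\mathbb A\to(\T)^p$ by
$\pi(a)=(v(a_0),\dots,v(a_{p-1}))$. Then $HF^+(S^3_{p/q}(K))\cong\ker D$, and there
is an exact sequence of mod $2$ graded $\F[U]$--modules
$$0\longrightarrow M\longrightarrow HF^+(S^3_{p/q}(K))
\stackrel{\pi}{\longrightarrow}(\T)^p\longrightarrow0,$$
where $M\cong Q(K)^{\oplus q}$ as a mod $2$ graded vector space.
\end{lem}

\begin{proof}
Let $f_n\colon A_{\lfloor n/q\rfloor}\to\T$ be $v$ if $n\ge0$ and $h$ if $n<0$. By
Lemma~\ref{lem:Q}(1), $f_n$ is onto with kernel $Q_{|\lfloor n/q\rfloor|}$. Choose a
parity preserving linear projection $\rho_n$ onto this kernel. An element $a_n$
is then specified by the pair $(f_n(a_n),\rho_n(a_n))$, and every pair occurs.

Given $b\in\mathbb B$ and $t=(t_0,\dots,t_{p-1})\in(\T)^p$, the equations $Da=b$ and
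$\pi(a)=t$ read
\begin{equation}\label{eq:Rec}
f_n(a_n)=
\begin{cases}
t_n,&0\le n<p,\\
b_n-h(a_{n-p}),&n\ge p,\\
b_{n+p}-v(a_{n+p}),&n<0.
\end{cases}
\end{equation}
Start with $0\le n<p$ and work outwards. For any prescribed values of the
$\rho_n(a_n)$, this produces exactly one solution $(a_n)_{n\in\Z}$.

This solution has finite support. Indeed, $b_n=0$ and $f_n$ is an isomorphism
when $|n|\gg0$. In that range, (\ref{eq:Rec}) obtains $f_n(a_n)\in\T$ from its
predecessor $f_{n\mp p}(a_{n\mp p})$ by applying either $-h_kv_k^{-1}$ with $k>0$,
or $-v_kh_k^{-1}$ with $k<0$. These maps have degree $-2|k|<0$, and $\T$ vanishes
in negative degrees. So $f_n(a_n)$, and with it $a_n$, is eventually zero in both
directions.

We have shown that
$$(D,\pi,(\rho_n))\colon\mathbb A\longrightarrow
\mathbb B\oplus(\T)^p\oplus\bigoplus_{n\in\Z}Q_{|\lfloor n/q\rfloor|}$$
is a parity preserving linear isomorphism. The last summand is $Q(K)^{\oplus q}$,
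because $\lfloor n/q\rfloor$ takes each integer value $q$ times. Hence $D$ is onto,
and $\pi$ maps $\ker D$ onto $(\T)^p$ with kernel $M\cong Q(K)^{\oplus q}$.
Theorem~\ref{thm:MC} identifies $\ker D$ with $HF^+(S^3_{p/q}(K))$. The part of
$\ker D$ with odd Maslov parity lies in $M$, so it is finite dimensional and
contains no copy of $\T$. Thus Maslov parity agrees with the mod $2$ grading in
every $\Spinc$ structure.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Count}]
Since $\Delta_K''(1)=0$, Lemma~\ref{lem:Q} shows that the even and odd parts of
$Q(K)$ have the same dimension $N(K)$, and that $N(K)=N(\overline K)>0$.

Let $Y=S^3_{p/q}(K)$ and $T=U^nHF^+(Y)$, $n\gg0$. As $U$ is surjective on $(\T)^p$,
the map $\pi$ of Lemma~\ref{lem:SES} is still onto when restricted to $T$. So
$HF^+(Y)=M+T$, and
$$\HFred(Y)\cong M/(M\cap T).$$
Because $T$ is even, this gives
$$o(Y)=q\,N(K),\qquad e(Y)=q\,N(K)-\dim(M\cap T).$$

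Suppose that $e(Y)=o(Y)$. Then $\pi\colon T\to(\T)^p$ is an isomorphism of
$\F[U]$--modules. The preimage of $(1,0,\dots,0)$ has a component $a_0\in A_0$ with
$Ua_0=0$ and $v_0(a_0)=1$. By the long exact sequence of
$$0\to C\{\max(i,j)=0\}\to C\{\max(i,j)\ge0\}
\stackrel{U}{\longrightarrow}C\{\max(i,j)\ge0\}\to0,$$
the class $a_0$ is represented by a cycle in $C\{\max(i,j)=0\}$. The projection of
this cycle to $C\{i\ge0\}$ lies in $C\{i=0,\,j\le0\}$ and represents $1\ne0$. So the
composition
$$H\{i=0,\,j\le0\}\to H\{i=0\}\to H\{i\ge0\}$$
is nonzero, and $\tau(K)\le0$ by (K4).
\end{proof}

\section{The Casson--Walker and Casson--Gordon invariants}\label{sect:BL}

For $p>0$ and $q$ coprime to $p$, the Dedekind sum is
$$s(q,p)=\sum_{k=1}^{p-1}\Big(\frac kp-\frac12\Big)
\Big(\frac{kq}p-\Big\lfloor\frac{kq}p\Big\rfloor-\frac12\Big).$$
It satisfies $s(-q,p)=-s(q,p)$ and $6p\,s(q,p)\in\Z$, and for $q>0$ it obeys the
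reciprocity law
\begin{equation}\label{eq:Recip}
12pq\,\big(s(q,p)+s(p,q)\big)=p^2+q^2+1-3pq;
\end{equation}
see \cite[Chapter~3]{Apostol}.

The Casson--Walker invariant $\lambda$ and the total Casson--Gordon invariant
$\tau_{CG}$ are invariants of closed oriented three-manifolds with finite cyclic
first homology. Boyer and Lines \cite[Theorem~2.8, Lemma~2.22]{BL} computed them
for surgeries. In the normalization of \cite{NW}, their formulas are
\begin{align}
\lambda(S^3_{p/q}(K))&=-\frac12s(q,p)+\frac q{2p}\Delta_K''(1),\label{eq:CW}\\
\tau_{CG}(S^3_{p/q}(K))&=-4p\,s(q,p)-\sigma(K,p).\label{eq:CG}
\end{align}
Here $\sigma(K,p)$ is the sum of the Levine--Tristram signatures of $K$ at the
nontrivial $p$--th roots of unity, so it does not depend on $q$. Both formulas
hold for $p/q=1/0$, where every term is zero.

\begin{lem}[Boyer--Lines]\label{lem:BL}
Let $p>0$, and let $q_1\ne q_2$ be integers coprime to $p$. If
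$S^3_{p/q_1}(K)\cong S^3_{p/q_2}(K)$, then $s(q_1,p)=s(q_2,p)$ and $\Delta_K''(1)=0$.
\end{lem}

\begin{proof}
The first equality follows from (\ref{eq:CG}). Then (\ref{eq:CW}) gives
$(q_1-q_2)\Delta_K''(1)=0$.
\end{proof}

\section{Proof of the main theorem}\label{sect:Main}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Comparing first homology, we can write $r_1=p/q_1$ and $r_2=p/q_2$ in lowest terms
with the same $p\ge0$, where $\infty=1/0$. Since $r_1\ne r_2$, we have $p>0$ and
$q_1\ne q_2$. By Lemma~\ref{lem:BL}, $\Delta_K''(1)=0$, so
Proposition~\ref{prop:Count} applies to $K$ and to $\overline K$, with the same
constant $N>0$.

(a) For every $q$ coprime to $p$,
\begin{equation}\label{eq:Max}
\max\big\{e(S^3_{p/q}(K)),\,o(S^3_{p/q}(K))\big\}=|q|\,N.
\end{equation}
For $q>0$ this is Proposition~\ref{prop:Count}. For $q<0$ it follows from the same
proposition and (\ref{eq:Dual}), since $S^3_{p/q}(K)\cong-S^3_{p/|q|}(\overline K)$.
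For $q=0$ both sides vanish. Therefore $|q_1|=|q_2|$, and the slopes are $\pm p/q$
for some $q>0$.

(b) Lemma~\ref{lem:BL} gives $s(q,p)=s(-q,p)$, so $s(q,p)=0$. Now (\ref{eq:Recip})
becomes
$$2p\cdot 6q\,s(p,q)=p^2+q^2+1-3pq.$$
Since $6q\,s(p,q)$ is an integer, $p$ divides $q^2+1$.

(c) Let $Y=S^3_{p/q}(K)\cong S^3_{-p/q}(K)$, so that $-Y\cong S^3_{p/q}(\overline K)$.
Proposition~\ref{prop:Count} gives $o(Y)=o(-Y)=qN$, and then (\ref{eq:Dual}) gives
$e(Y)=e(-Y)=qN$. So the equality case of the proposition occurs for both $K$ and
$\overline K$. Hence $\tau(K)\le0$ and $-\tau(K)=\tau(\overline K)\le0$.
\end{proof}

\begin{rem}
The left side of (\ref{eq:Max}) does not depend on the orientation. So on a
nontrivial knot with $\Delta_K''(1)=0$, chirally cosmetic surgeries must also have
opposite slopes.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Apostol}{\bf T. Apostol}, {\it Modular functions and Dirichlet series in
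number theory}, second edition, Graduate Texts in Mathematics 41, Springer, 1990.

\bibitem{BL}{\bf S. Boyer, D. Lines}, {\it Surgery formulae for Casson's invariant
and extensions to homology lens spaces}, J. Reine Angew. Math. 405 (1990), 181--220.

\bibitem{DLME}{\bf A. Daemi, T. Lidman, M. Miller Eismeier}, {\it Filtered instanton
homology and cosmetic surgery}, preprint (2024), arXiv:2410.21248.

\bibitem{Gai}{\bf F. Gainullin}, {\it The mapping cone formula in Heegaard Floer
homology and Dehn surgery on knots in $S^3$}, Algebr. Geom. Topol. 17 (2017),
1917--1951.

\bibitem{GordonICM}{\bf C. Gordon}, {\it Dehn surgery on knots}, Proceedings of the
International Congress of Mathematicians (Kyoto, 1990), 631--642, Math. Soc. Japan,
1991.

\bibitem{GL}{\bf C. Gordon, J. Luecke}, {\it Knots are determined by their
complements}, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem{Han}{\bf J. Hanselman}, {\it Heegaard Floer homology and cosmetic surgeries
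in $S^3$}, J. Eur. Math. Soc. 25 (2023), 1627--1669.

\bibitem{Nahm}{\bf G. Nahm}, {\it Rational surgery exact triangles in Heegaard Floer
homology}, preprint (2026), arXiv:2601.06654.

\bibitem{NW}{\bf Y. Ni, Z. Wu}, {\it Cosmetic surgeries on knots in $S^3$}, J. Reine
Angew. Math. 706 (2015), 1--17; arXiv:1009.4720.

\bibitem{NZ}{\bf Y. Ni, X. Zhang}, {\it Characterizing slopes for torus knots},
Algebr. Geom. Topol. 14 (2014), 1249--1274.

\bibitem{OpenAI}{\bf OpenAI}, {\it Purely cosmetic surgery on knots in the
three-sphere}, preprint (September 2026), available at github.com/openai/math.

\bibitem{OSz4Genus}{\bf P. Ozsv\'ath, Z. Szab\'o}, {\it Knot Floer homology and the
four-ball genus}, Geom. Topol. 7 (2003), 615--639.

\bibitem{OSzAnn2}{\bf P. Ozsv\'ath, Z. Szab\'o}, {\it Holomorphic disks and
three-manifold invariants: properties and applications}, Ann. of Math. (2) 159
(2004), 1159--1245.

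\bibitem{OSzKnot}{\bf P. Ozsv\'ath, Z. Szab\'o}, {\it Holomorphic disks and knot
invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem{OSzGenus}{\bf P. Ozsv\'ath, Z. Szab\'o}, {\it Holomorphic disks and genus
bounds}, Geom. Topol. 8 (2004), 311--334.

\bibitem{OSzRatSurg}{\bf P. Ozsv\'ath, Z. Szab\'o}, {\it Knot Floer homology and
rational surgeries}, Algebr. Geom. Topol. 11 (2011), 1--68.

\bibitem{RasThesis}{\bf J. Rasmussen}, {\it Floer homology and knot complements},
PhD thesis, Harvard University (2003), arXiv:math/0306378.

\bibitem{Rustamov}{\bf R. Rustamov}, {\it Surgery formula for the renormalized Euler
characteristic of Heegaard Floer homology}, preprint (2004), arXiv:math/0409294.

\bibitem{Wu}{\bf Z. Wu}, {\it Cosmetic surgery in integral homology $L$--spaces},
Geom. Topol. 15 (2011), 1157--1168.

\end{thebibliography}
\end{document}
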